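\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pa}{\operatorname{Pa}}
\newcommand{\pas}{\operatorname{Pa}^*}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Sharp Bounds for Packing Posets\\ in the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many pairwise unrelated copies of a poset $P$ fit among the subsets of $[n]$?
Dove and Griggs, and independently Katona and Nagy, showed that the answer is asymptotic to $\frac1{c(P)}\nchn$, where $c(P)$ is the least size of the convex closure of a copy of $P$.
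We prove that for every $P$ the relative error in this formula is $O(1/n)$, which is best possible.
For the three-element poset $\V$ we find the exact maximum for all $n\ge168$.
For these $n$ this proves a conjecture of Katona and Nagy, after a correction by one copy when $n\equiv1\pmod4$.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Write $\B_n$ for the subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion, and let $P$ be a finite poset.
A \emph{copy} of $P$ is the image of an injection $f:P\to\B_n$ such that $a<b$ implies $f(a)\subset f(b)$.
The copy is \emph{induced} if the converse implication also holds.
Two families are \emph{unrelated} if no set of one is comparable to a set of the other, and a \emph{packing} is a collection of pairwise unrelated copies.
Following Dove and Griggs~\cite{DovGri}, let $\pa(n,P)$ be the largest number of sets in a packing of $P$ in $\B_n$, so that $\pa(n,P)/|P|$ is the largest number of copies.
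The \emph{closure} of a family $\F$ is
$$\overline\F=\{S: A\subseteq S\subseteq B\text{ for some }A,B\in\F\},$$
and $c(P)$ is the least size of the closure of a copy of $P$ in any Boolean lattice.
For induced copies the corresponding quantities are $\pas(n,P)$ and $c^*(P)$.

When $P$ is a single point, Sperner's theorem~\cite{Spe} gives $\pa(n,P)=\nchn$.
Griggs, Stahl, and Trotter~\cite{GriStaTro} proved that the largest number of unrelated chains of $k+1$ elements is $\binom{n-k}{\lfloor(n-k)/2\rfloor}$; this also follows from an inequality of Bollob\'as~\cite{Bol}.
The same type of formula holds for posets that embed in a Boolean lattice of their own height~\cite{KatNag}, and for induced copies of posets with a least and a greatest element~\cite{Cze}.
For general posets the following is known.

\begin{theorem}[\cite{DovGri,KatNag}]\label{thm:old}
For every poset $P$, we have $\pa(n,P)\sim\frac{|P|}{c(P)}\nchn$ and $\pas(n,P)\sim\frac{|P|}{c^*(P)}\nchn$ as $n\to\infty$.
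\end{theorem}

In both papers the upper bound has relative error $O(1/n)$, but the lower bound comes with no rate of convergence.
The constructions are iterative, and in general the number of levels they occupy grows exponentially with the number of iterations.
Our first main theorem closes this gap with a new construction.

\begin{theorem}\label{main:one}
For every poset $P$,
$$\pa(n,P)=\left(\frac{|P|}{c(P)}+O\Big(\frac1n\Big)\right)\nchn,$$
and the same holds with $\pas$ and $c^*$ in place of $\pa$ and $c$.
The implied constant depends only on $P$.
\end{theorem}

Dove and Griggs also asked for exact values.
The smallest open case is the poset $\V$ on $\{a,b,c\}$ with $a<b$ and $a<c$, for which $c(\V)=3$; estimates for it appear in~\cite{Cze}.
Katona and Nagy~\cite{KatNag} proposed the following packing.
Put $K=\lceil n/2\rceil-1$ and $p_t=\{2t+1,2t+2\}$ for $t\ge0$.
Take every $K$-set $A$ that, for some $t$, contains $p_0,\dots,p_{t-1}$ and is disjoint from $p_t$, together with the two sets obtained by adding an element of $p_t$ to $A$.
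Each of these two sets contains no chosen $K$-set other than $A$, so the copies are unrelated.
Their number is
$$N=\sum_{t=0}^{\lfloor K/2\rfloor}\binom{n-2t-2}{K-2t}.$$
Katona and Nagy conjectured that their packing is the largest one.
(In the arXiv version of~\cite{KatNag} the sum has $\lfloor(n+2)/4\rfloor$ terms. When $n\equiv1\pmod4$ this omits our last term, which equals $1$, so the formula printed there is too small by one.)
Our second main theorem confirms the conjecture, so corrected, for all but finitely many $n$.

\begin{theorem}\label{main:two}
For $n\ge168$ we have $\pa(n,\V)=\pas(n,\V)=3N$.
In particular,
$$\pa(n,\V)=\Big(1+\frac{\alpha}{n}+O(n^{-2})\Big)\nchn,$$
where $\alpha=2/9$ for even $n$ and $\alpha=8/9$ for odd $n$.
\end{theorem}

Thus the error term in Theorem~\ref{main:one} cannot be replaced by $o(1/n)$.
We do not settle the conjecture for $7\le n\le167$.

Sections~\ref{sec:UB} and~\ref{sec:LB} prove Theorem~\ref{main:one}.
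Section~\ref{sec:UB} also reduces Theorem~\ref{main:two} to a sharp lower bound on the number of chains that \emph{miss} a packing.
That bound is proved by a discharging argument in Sections~\ref{sec:W} and~\ref{sec:MC}.
We write $A+i$ and $A-i$ for adding and removing an element, and $x_+$ for $\max(x,0)$.

\section{The Upper Bound}\label{sec:UB}

We use Lubell's method~\cite{Lub} of counting \emph{full chains}, the chains with one set of each size $0,\dots,n$.
Probabilities in this section refer to a uniformly random full chain.

The upper bound in Theorem~\ref{main:one} is in~\cite{DovGri,KatNag}, and we recall the argument.
Take a packing with at least two copies.
The closures of the copies are pairwise unrelated, so they avoid $\emptyset$ and $[n]$, and a full chain meets at most one of them.
Choose $m=c(P)$ sets $A_1,\dots,A_m$ in one closure, listed by increasing distance of their size from $n/2$.
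If $j<i$ and $A_i\subset A_j$, then $|A_i|<n/2$, so a chain through $A_i$ contains $A_j$ with probability at most $1/(n-|A_i|)\le2/n$.
The case $A_j\subset A_i$ is symmetric.
Hence for $n>2m$ each closure is met with probability at least $m(1-2m/n)/\nchn$, and there are at most $(1/m+O(1/n))\nchn$ copies.

We turn to $\V$.
Here and in Sections~\ref{sec:W} and~\ref{sec:MC} we assume $n\ge168$ and put
$$s=\lfloor n/2\rfloor,\qquad Q=s+2K,\qquad T=\lfloor K/2\rfloor,\qquad E=(s+1)\binom nK .$$
Thus $n=K+s+1$, $K\in\{s-1,s\}$, and $s\ge84$.
The number $E$ counts the pairs $X\subset Y$ with $|X|=K$ and $|Y|=K+1$.

The closure of any copy of $\V$ contains a copy of the form $\{A,A+i,A+j\}$, so we may assume that all copies in a packing have this form.
If $|A|=k$, such a copy is met with probability
$$h(k)=\frac1{\binom nk}+\frac{2k}{(k+1)\binom n{k+1}}=\frac{n+k}{(n-k)\binom nk}.$$
Call the copy \emph{central} if $k=K$, and note that $h(K)=(Q+1)/E$.

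Consider the packing from the introduction.
A $(K+1)$-set lies outside it exactly when, for some $t$, it contains $p_0,\dots,p_{t-1}$ and is disjoint from $p_t$.
In that case exactly $2t$ of its $K$-subsets lie outside the packing.
So a full chain misses this packing with probability $\mu N/E$, where $\mu$ is defined by
\begin{equation}\label{eq:mu}
\mu N=\sum_{t=1}^{T+1}2t\binom{n-2t-2}{K+1-2t}.
\end{equation}
Therefore
\begin{equation}\label{eq:N}
N=\frac{E}{Q+1+\mu}.
\end{equation}
The heart of the proof is that no packing misses fewer chains per central copy.

\begin{proposition}\label{prop:miss}
If a packing of $\V$ has $\nu$ central copies, then a random full chain misses the packing with probability at least $\mu\nu/E$.
\end{proposition}

Lemma~\ref{lem:weights} below also shows that $\mu\le1$ and $\mu=2/3+O(1/n)$.
We now deduce the theorem from these facts.

\begin{proof}[Proof of Theorem~\ref{main:two}]
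The ratio
$$\frac{h(k+1)}{h(k)}=\frac{(n+k+1)(k+1)}{(n+k)(n-k-1)}$$
is at most $1$ for $k\le K-2$ and at least $1$ for $k\ge K+1$.
Also $Eh(K-1)=Q(s+1)/K$ and $Eh(K+1)=(Q+2)(K+1)/s$ are both at least $Q+2\ge Q+1+\mu$.
By \eqref{eq:N}, $h(k)\ge1/N$ for all $k\ne K$.
If a packing has $\nu$ central copies and $\nu'$ others, Proposition~\ref{prop:miss} gives
$$1\ge\nu\,\frac{Q+1}{E}+\frac{\nu'}N+\frac{\mu\nu}E=\frac{\nu+\nu'}N .$$
The packing from the introduction consists of $N$ induced copies, so the exact formula follows.

Finally, by \eqref{eq:N}, the ratio $3N/\nchn$ equals $(3s+3)/(3s+1+\mu)$ for odd $n$ and $3s/(3s-1+\mu)$ for even $n$.
Substituting $\mu=2/3+O(1/n)$ gives the expansion.
\end{proof}

\section{The Lower Bound Construction}\label{sec:LB}

Fix a copy of $P$ in some $\B_k$, $k\ge1$, whose closure $\F$ has $m=c(P)$ sets, and put $q=m/2^k$.
As in~\cite{DovGri,KatNag}, we cut part of the ground set into blocks of size $k$ and place each copy of $\F$ in the first block that can hold it.
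Those papers keep the copies unrelated by spreading them over many levels in lexicographic order.
We use instead a monotone shift of the level that has bounded variance.

Give a set $U\subseteq[k]$ \emph{type} $0$ if $U\in\F$, type $1$ if $U\notin\F$ but $U$ contains a set of $\F$, and type $-1$ otherwise.
Since $\F=\overline\F$, the type is nondecreasing under inclusion.
Let $\theta$ be $q/2$ plus the proportion of subsets of $[k]$ that have type $1$.

Put $J=\lceil(\ln n)/q\rceil$ and split $[kJ]$ into $J$ consecutive blocks, each identified with $[k]$.
For $R\subseteq[kJ]$, let $R_j$ be the part of $R$ in block $j$ and let $x_j$ be its type.
Call $R$ \emph{good} if some $x_j$ is $0$, and then let $\tau=\tau(R)$ be the least such $j$.
Define
$$a_j=|\{i<j:x_i=1\}|,\qquad b_j=|\{i<j:x_i\ge0\}|,$$
$$\varphi_j(R)=\big(a_j+x_j-\lfloor\theta j\rfloor\big)_+-\big(\lfloor\theta j\rfloor-b_j-x_j\big)_+ .$$
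Each $\varphi_j$ is nondecreasing under inclusion and depends only on the types.
If none of $x_1,\dots,x_{j-1}$ is $0$, then $a_j=b_j$, and so
\begin{equation}\label{eq:phi}
\varphi_j(R)=a_j+x_j-\lfloor\theta j\rfloor .
\end{equation}
For good $R$, put
$$g(R)=|R|-|R_\tau|+k\sum_{j=1}^J\varphi_j(R).$$

\begin{lemma}\label{lem:mono}
If $R\subseteq R'$ are good, then $g(R)\le g(R')$.
Equality holds exactly when $\tau(R)=\tau(R')$ and the two sets agree outside that block.
\end{lemma}

\begin{proof}
If $\tau(R)=\tau(R')$, then $g(R')-g(R)$ is at least the number of elements of $R'\setminus R$ outside that block.
If there are none, the types agree and $g(R')=g(R)$.

Otherwise let $j$ be the smaller of $\tau(R)$ and $\tau(R')$.
Neither set has a block of type $0$ before block $j$, and the type of $R'_j$ exceeds that of $R_j$.
By \eqref{eq:phi}, $\varphi_j(R')\ge\varphi_j(R)+1$.
Since $|R'|\ge|R|+1$, we get $g(R')-g(R)\ge1-k+k>0$.
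\end{proof}

Now let
$$\G=\big\{R\cup B: R\text{ good},\ B\subseteq[n]\setminus[kJ],\ |B|+g(R)=\lfloor n/2\rfloor\big\}.$$
Letting $R_\tau$ range over $\F$ changes neither $\tau$ nor $g$, so $\G$ is partitioned into translates of $\F$.
By Lemma~\ref{lem:mono}, two comparable sets of $\G$ lie in the same translate.
We thus have $|\G|/m$ unrelated copies of $P$, and it remains to estimate $|\G|$.

Choose $R\subseteq[kJ]$ uniformly at random.
It fails to be good with probability $(1-q)^J\le1/n$.
Put
$$\xi=|R|-\frac{kJ}2,\qquad \eta_j=k\varphi_j(R)-|R_j|\,\mathbf 1_{\{R\text{ good},\ \tau=j\}},\qquad \eta=\frac n2-\Big\lfloor\frac n2\Big\rfloor+\sum_{j=1}^J\eta_j .$$
We have $|\eta_j|\le k(j+2)$, so $|\xi+\eta|=O(\log^2n)$.
For good $R$ the required size of $B$ is $(n-kJ)/2-(\xi+\eta)$.
By Stirling's formula, the number of choices for $B$ is
$$2^{-kJ}\nchn\left(1+\frac{kJ/2-2(\xi+\eta)^2}{n}+O\Big(\frac1n\Big)\right),$$
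uniformly in $R$.
Since $\Ex\xi^2=kJ/4$, summing over good $R$ gives
\begin{equation}\label{eq:G}
|\G|=\nchn\left(1-\frac{4\Ex\xi\eta+2\Ex\eta^2}{n}+O\Big(\frac1n\Big)\right).
\end{equation}

If $\varphi_j\ne0$, then $a_j\ge\theta j-1$ or $b_j\le\theta j$.
The variables $a_j$ and $b_j$ are binomial, with $j-1$ trials and success probabilities $\theta-q/2$ and $\theta+q/2$.
By the Chernoff bound, $\varphi_j\neq0$ has probability exponentially small in $j$, and so does $\tau=j$.
Hence $\|\eta_j\|_2=O(\rho^j)$ for some $\rho<1$ depending only on $\F$, which gives $\Ex\eta^2=O(1)$.
Also $\eta_j$ depends only on the first $j$ blocks, so by the Cauchy--Schwarz inequality
$$|\Ex\xi\eta_j|=\Big|\Ex\big[(|R\cap[kj]|-kj/2)\,\eta_j\big]\Big|\le\tfrac12\sqrt{kj}\,\|\eta_j\|_2 .$$
Thus $\Ex\xi\eta=O(1)$, and \eqref{eq:G} gives $|\G|=(1+O(1/n))\nchn$.

This proves Theorem~\ref{main:one} for $\pa$.
For $\pas$, use induced copies and $m=c^*(P)$ here and in Section~\ref{sec:UB}; nothing else changes.

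\section{The Weights}\label{sec:W}

We return to $\V$ and the notation of Section~\ref{sec:UB}.
The discharging argument needs two sequences of weights.
Put $\sigma=24/s^2$.
Since $s\ge84$, we have $7s\sigma\le2$ and $Q\sigma\le1$.

\begin{lemma}\label{lem:weights}
We have $\mu\le1$ and $\mu=2/3+O(1/n)$.
Moreover, there are numbers $\chi_0,\dots,\chi_T$ and $F_0,\dots,F_{T+1}$, with $\chi_0=F_0=0$, such that
\begin{enumerate}
\item[(a)] $(K+2-2r)F_r+(s-1)\sum_{t<r}\chi_t=\mu r$ for $0\le r\le T+1$;
\item[(b)] $(Q+2-4t)F_t+(K+1-2t)\chi_t=2t$ for $0\le t\le T$;
\item[(c)] $0\le\chi_{t+1}-\chi_t\le\sigma$ and $F_{t+1}-F_t\ge2\sigma$ for $0\le t<T$;
\item[(d)] $F_r\le2r/s$ whenever $0\le 2r\le K+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le t\le T+1$ put $D_t=Q+2-4t$, which is at least $s-2$, and
$$w_t=\frac{(K+2-2t)(K+1-2t)}{D_t},\qquad \psi_t=\frac{2t(K+2-2t)}{D_t}.$$
Then $w_0>w_1>\dots>w_{T+1}=0$.
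Set $\chi_{T+1}=0$, and define $\chi_T,\dots,\chi_0$ in turn by
\begin{equation}\label{eq:rec}
(s-1+w_t)\chi_t-w_{t+1}\chi_{t+1}=\mu-(\psi_{t+1}-\psi_t).
\end{equation}
Let $F_t=(2t-(K+1-2t)\chi_t)/D_t$ for $0\le t\le T+1$, so that (b) holds.

We first show that $\chi_0=0$.
Let $N_t=\binom{n-2t-2}{K-2t}$, so that $N_{T+1}=0$.
For $1\le t\le T$, writing $k=K-2t$, we have
$$\frac{N_{t-1}}{N_t}=\frac{(k+s)(k+s+1)}{(k+1)(k+2)}=\frac{s-1+w_t}{w_t}.$$
It follows that
$$\psi_t(N_{t-1}-N_t)=\frac{2t(s-1)N_t}{k+1}=2t\binom{n-2t-2}{K+1-2t}.$$
The two outer expressions also agree for $t=T+1$: both are $0$ for even $K$ and $K+1$ for odd $K$.
Multiply \eqref{eq:rec} by $N_t$ and sum over $0\le t\le T$.
The left side telescopes to $N_0(s-1+w_0)\chi_0$, and the right side vanishes by \eqref{eq:mu}.
So $\chi_0=F_0=0$.
Since $(K+2-2t)F_t=\psi_t-w_t\chi_t$, summing \eqref{eq:rec} over $t<r$ now gives (a).

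Up to affine functions of $t$, the numbers $w_t$ and $\psi_t$ equal $s(s-2)/(4D_t)$ and $-(Q+2)(s-2)/(4D_t)$.
Hence for $0\le t<T$,
$$w_{t+2}-2w_{t+1}+w_t=sz_t,\qquad \psi_{t+2}-2\psi_{t+1}+\psi_t=-(Q+2)z_t,$$
where
$$0<z_t=\frac{8(s-2)}{D_tD_{t+1}D_{t+2}}\le\frac8{(s+2)(s+6)}.$$
In particular, the right side of \eqref{eq:rec} increases with $t$.
Use \eqref{eq:rec} forwards from $\chi_0=0$ while its right side is nonpositive, and backwards from $t=T$ while it is positive.
This shows that every $\chi_t$ is nonnegative, and (d) follows because $D_r\ge s$ for $2r\le K+1$.

Put $\lambda_t=\chi_{t+1}-\chi_t$.
Subtracting consecutive instances of \eqref{eq:rec} gives, for $0\le t<T$,
$$(s-1+2w_{t+1}-w_{t+2})\lambda_t=w_{t+2}\lambda_{t+1}+z_t(Q+2+s\chi_t).$$
As $w_{T+1}=0$, backward induction shows that $\lambda_t\ge0$ for $t<T$.
Let $\lambda$ be the largest of $\lambda_0,\dots,\lambda_{T-1}$.
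Apply the last equation at an index where $\lambda$ is attained, using $w_{t+1}\ge w_{t+2}$, $\chi_t\le s\lambda/2$ and $Q\le3s$.
We obtain
$$(s-1)(s+2)(s+6)\lambda\le8(3s+2)+4s^2\lambda .$$
Thus $(s^3+3s^2+4s-12)\lambda\le24s+16$, and so $\lambda\le\sigma$.

Next, subtracting consecutive instances of (b) gives, for $0\le t<T$,
$$D_{t+1}(F_{t+1}-F_t)=2+4F_t+2\chi_t-(K-1-2t)\lambda_t .$$
If $F_t\ge0$, this yields $F_{t+1}-F_t\ge(2-s\sigma)/(3s)\ge2\sigma$.
So (c) follows by induction.

Finally, \eqref{eq:rec} with $t=0$ reads $\mu=2K/(Q-2)-w_1\chi_1$.
Since $0\le w_1\chi_1\le s\sigma$, both claims about $\mu$ follow.
\end{proof}

\section{Counting the Missed Chains}\label{sec:MC}

We now prove Proposition~\ref{prop:miss}.
Fix a packing of $\V$ with $\nu$ central copies, and call the sets of all its copies \emph{members}.
For a central copy $\{A,A+i,A+j\}$, we call $A$ its \emph{bottom}, $A+i$ and $A+j$ its \emph{tops}, $\{i,j\}$ its \emph{pair}, and $A+i+j$ its \emph{union}.
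These four words are used only for central copies.
We repeatedly use the following consequence of unrelatedness:
\begin{quote}
A top properly contains exactly one member, its bottom, and is properly contained in no member.
\end{quote}

A $K$-set is \emph{clear} if it contains no member.
A $(K+1)$-set that is not a top is \emph{blocked} if it contains a member of size at most $K$, and \emph{free} otherwise.
For blocked $Y$, let $e(Y)\le K$ be the number of clear $K$-subsets of $Y$.
Let $W$ be the number of triples $X\subset Y\subset Z$, of sizes $K,K+1,K+2$, such that every full chain through the triple misses the packing.
Call these triples \emph{missed}.
There are $sE$ triples in all, so it suffices to prove that $W/s\ge\mu\nu$.

For a $(K+2)$-set $S$, let $r(S)$ be the number of central copies with union $S$.
Their pairs are disjoint, so $r(S)\le T+1$.
We call them the \emph{pairs of $S$}, and we call their elements \emph{paired} in $S$.
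Each $S$ sends charge to $(K+1)$-sets by two rules.
\begin{enumerate}
\item Every unpaired $u\in S$ sends $F_{r(S)}$.
If $S-u$ is not a top, the charge goes to $S-u$.
If $S-u$ is a top with bottom $S-u-c$, the charge goes to $S-c$.
\item For every pair $p$ of $S$ and each of the $s-1$ elements $b\notin S$, the set $Y=(S\setminus p)+b$ receives $\chi_{\lfloor e(Y)/2\rfloor}$.
\end{enumerate}
The set $S-c$ in Rule~1 is blocked.
Indeed it contains the bottom $S-u-c$, and if it were a top then $u$ would be paired in $S$.
The set $Y$ in Rule~2 is also blocked, since it contains the bottom $S\setminus p$ and $b\notin p$.

Suppose that $X$ is clear and $X+f$ is a top.
Write its bottom as $X+f-\delta_X(f)$ and the union of its copy as $X+f+\pi_X(f)$.
Thus $\delta_X(f)\in X$, and the pair of the copy is $\{\delta_X(f),\pi_X(f)\}$.
Let $g\notin X$ be different from $f$ and $\pi_X(f)$.
We call $(X,f,g)$ a \emph{defect} unless
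\begin{equation}\label{eq:nodefect}
X+g\text{ is a top, and }\ \delta_X(g)=\delta_X(f)\ \text{ or }\ \pi_X(g)=f .
\end{equation}
Let $\D$ be the set of defects.
The next two lemmas together give $W/s\ge\mu\nu$.

\begin{lemma}\label{lem:received}
The total charge is at most $W/s-\sigma|\D|$.
\end{lemma}

\begin{proof}
We first treat the charge received by free sets.
It comes from Rule~1, from choices of $S$ and $u$ with $S-u$ free.
By Lemma~\ref{lem:weights}(d), each such choice sends at most $1/s$ for each paired element $j$ of $S$.
We assign a missed triple to each such $(S,u,j)$.

Put $X=S-u-j$, so that $X+u=S-j$ is a top.
If $X+j$ is not a member, let $Y'=X+j$.
Otherwise $X+j$ is the least set of a noncentral copy; choose $z$ so that $X+j+z$ is a member, and let $Y'=X+z$.
Here $z\ne u$, because no member properly contains the top $X+u$.
In both cases $Y'$ contains no member, while $Y'+u$ properly contains a top.
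So $(X,Y',Y'+u)$ is missed and its middle set is free.
This triple determines $X$ and $u$, and hence also $j=\pi_X(u)$ and $S$.
Therefore the free sets receive at most $1/s$ times the number of missed triples with free middle set.

Now let $Y$ be blocked.
Write $e(Y)=2t+\varepsilon$ with $\varepsilon\in\{0,1\}$, and let $d\le K+1-e(Y)$ be the number of bottoms in $Y$.
If $X\subset Y$ is a clear $K$-set, then all $s$ triples extending $X\subset Y$ are missed.
So $Y$ is the middle set of at least $s\,e(Y)$ missed triples.

Under Rule~2, $Y$ receives $d\chi_t$.
Under Rule~1 it receives at most $s+2d$ charges: $s$ in which $Y=S-u$, and at most two for each bottom $Y-u$.
Consider one of these charges, sent by $u$ in $S=Y+c$.
Since $Y$ is not a top, $c$ is unpaired in $S$.
For each paired $j$, the set $Y-j$ lies in the top $S-j$ and is not its bottom, so it is clear.
Call $(S,u,j)$ a \emph{record} at $Y$ if $j\in Y$ is \emph{unpaired} in $S$ and $Y-j$ is clear.
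This charge then has exactly $e(Y)-2r(S)$ records, and Lemma~\ref{lem:weights}(c) gives
$$F_{r(S)}\le F_t+\sigma\varepsilon-\sigma\big(e(Y)-2r(S)\big).$$
By Lemma~\ref{lem:weights}(b), $(s+2d)F_t+d\chi_t\le2t$.
Also $(s+2d)\sigma\varepsilon\le Q\sigma\varepsilon\le\varepsilon$, since $d\le K$ when $\varepsilon=1$.
Hence $Y$ receives at most $e(Y)$ minus $\sigma$ times the number of records at $Y$.

It remains to show that there are at least $|\D|$ records.
Given a defect $(X,f,g)$, put $S=X+f+g$.
The element $g$ is unpaired in $S$ because $g\ne\pi_X(f)$, and $f$ is unpaired because \eqref{eq:nodefect} fails.
If $X+g$ is blocked, then $(S,f,g)$ is a record at $X+g$.
Otherwise $X+g$ is free, or is a top with $\delta_X(g)\neq\delta_X(f)$.
Either way $X+g-\delta_X(f)$ is clear, so $(S,g,f)$ is a record at $S-\delta_X(f)$.
The resulting record $(S,u,j)$ determines the defect, since $X=S-u-j$, and $S-u$ is a top in the second case but not in the first.
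\end{proof}

For the lower bound we use a theorem of Chudnovsky, Seymour, and Sullivan~\cite[Theorem 1.1]{ChuSeySul}: \emph{a digraph with no directed cycle of length at most three, and with $\gamma$ nonadjacent pairs of vertices, can be made acyclic by deleting at most $\gamma$ arcs.}

\begin{lemma}\label{lem:sent}
The total charge is at least $\mu\nu-\sigma|\D|$.
\end{lemma}

\begin{proof}
Fix a $(K+2)$-set $S$ and an element $b\notin S$, and put $r=r(S)$.
For a pair $p$ of $S$ let $Y_p=(S\setminus p)+b$, and for $i\in p$ let $\bar\imath$ be the other element of $p$.
Define a digraph $G(S,b)$ on the pairs of $S$ as follows: $p\to q$ if, for both $j\in q$, the set $Y_p-j$ is the bottom of a copy with pair $p$.

Suppose $p\to q$, and let $i\in p$ and $j\in q$.
Then $S+b-i-j$ is a top with bottom $Y_p-j$, so its subset $Y_q-i$ is clear.
Hence $G(S,b)$ has no cycle of length two, and $e(Y_q)$ is at least twice the indegree of $q$.

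Let $\gamma(S,b)$ be the number of nonadjacent pairs of vertices of $G(S,b)$, and let $\kappa(S,b)$ be its number of directed triangles.
Delete an arc from each directed triangle and apply the theorem just quoted.
We obtain an ordering $q_0,\dots,q_{r-1}$ of the vertices in which $q_{t'}\to q_t$ for all but at most $2\gamma(S,b)+2\kappa(S,b)$ choices of $t'<t$.
By Lemma~\ref{lem:weights}(c), the charge that $S$ sends by Rule~2 with this $b$ is at least
$$\sum_{t<r}\chi_t-2\sigma\big(\gamma(S,b)+\kappa(S,b)\big).$$
Add the charge from Rule~1, use Lemma~\ref{lem:weights}(a), and note that $\sum_Sr(S)=\nu$.
The lemma then reduces to
\begin{equation}\label{eq:defects}
|\D|\ge2\sum_{S,b}\gamma(S,b)+2\sum_{S,b}\kappa(S,b).
\end{equation}

Consider first two distinct vertices $p,q$ of $G(S,b)$.
For $i\in p$ and $j\in q$, the set $X=S-i-j$ is clear, and
$$\delta_X(j)=\bar\imath,\quad\pi_X(j)=i,\qquad\delta_X(i)=\bar\jmath,\quad\pi_X(i)=j .$$
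Suppose that neither $(X,i,b)$ nor $(X,j,b)$ is a defect.
By \eqref{eq:nodefect}, $X+b$ is a top and $(\delta_X(b),\pi_X(b))$ is either $(\bar\imath,i)$ or $(\bar\jmath,j)$.
In the first case $Y_p-j$ is a bottom with pair $p$, and in the second $Y_q-i$ is a bottom with pair $q$.
The first case for some $j$ and the second for some $i$ cannot both occur, since the top $S+b-i-j$ would contain two bottoms.
So if three of the four choices of $(i,j)$ give no defect, then $p\to q$ or $q\to p$.

Thus nonadjacent vertices $p,q$ give at least two defects $(X,f,b)$, in each of which $f$ lies on a cycle of $\pi_X$ of length two.
Such a defect determines $b$, the set $S=X+f+\pi_X(f)$, and $\{p,q\}$.
This accounts for the first sum in \eqref{eq:defects}.

Now let $p\to q\to v\to p$ be a directed triangle of $G(S,b)$.
Choose $i\in p$, $j\in q$, $l\in v$, and put $X=S+b-i-j-l$.
By the definition of the arcs, $X+l$, $X+i$ and $X+j$ are tops, the set $X$ is clear, and
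$$(\delta_X(l),\pi_X(l))=(\bar\imath,i),\quad(\delta_X(i),\pi_X(i))=(\bar\jmath,j),\quad(\delta_X(j),\pi_X(j))=(\bar l,l).$$
Let $g$ be any of the $s-2$ elements outside $S+b$.
Each of the two equalities in \eqref{eq:nodefect} holds for at most one $f\in\{i,j,l\}$.
So $(X,f,g)$ is a defect for at least one such $f$.

Each triangle therefore gives $8(s-2)$ defects in which $f$ lies on a cycle of $\pi_X$ of length three.
None of them was counted in the first sum.
Such a defect determines $\{i,j,l\}$, and then the choice of $b\in X$ determines $S$ and the triangle.
So each of these defects arises at most $K$ times.
Since $8(s-2)/K\ge2$, inequality \eqref{eq:defects} follows.
\end{proof}

This proves Proposition~\ref{prop:miss}, and with it Theorem~\ref{main:two}.

\section{Concluding Remarks}\label{sec:REM}

Dove and Griggs also consider packings whose copies may be taken from a finite list $P_1,\dots,P_k$ of posets.
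The chain count of Section~\ref{sec:UB} applies to each copy separately, and Section~\ref{sec:LB} applies to the best poset on the list.
So the largest number of sets in such a packing is
$$\left(\max_{1\le i\le k}\frac{|P_i|}{c(P_i)}+O\Big(\frac1n\Big)\right)\nchn,$$
and likewise for induced copies with $c^*$.
By complementation, Theorem~\ref{main:two} also holds for the dual of $\V$.

For $2\le n\le6$, the bound $\lfloor1/\min_kh(k)\rfloor$ equals $1,1,2,4,7$, which is $N$ in each case.
The range $7\le n\le167$ remains open, and we expect the same formula there.
The threshold $168$ comes from the inequality $7s\sigma\le2$, which ensures that a defect saves at least as much charge as it can cost.
A finer count of defects should lower it.

For a general poset $P$, Theorem~\ref{main:one} says that
$$n\left(\pa(n,P)\Big/\nchn-\frac{|P|}{c(P)}\right)$$
is bounded.
It would be interesting to know whether this quantity always converges along the even integers and along the odd integers, as it does for chains and for $\V$, and to describe the two limits in terms of $P$.

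\end{document}
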